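\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defnc}[teo]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\qed}{\hfill \fbox{}\medskip}
\newcommand{\fol}{{\mathcal F}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\tk}{\widetilde{\mathcal K}}
\newcommand{\tm}{\widetilde{M}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Sing}{{\rm Sing}\,(\fol)}

\begin{document}

\title{Invariant closed currents and contracting trajectories: a short proof of a theorem of Rebelo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Invariant curves and invariant transverse metrics both give rise to closed positive currents invariant by a holomorphic foliation. For a regular foliation of codimension one on a compact K\"ahler manifold, Touzet \cite{touzet} showed that such a current forces an invariant hypersurface or an invariant transverse metric. For singular foliations on algebraic surfaces, Rebelo \cite{rebelo} proposed a dynamical way of separating the two cases and settled the one that leads to a curve. We give a short proof of his theorem.

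The method goes back to Bonatti, Langevin and Moussu \cite{blm}. A meromorphic $1$-form defining a foliation $\fol$ determines, inside the leaves, an oriented real foliation $\calh$ along which holonomy contracts. Suppose a trajectory of $\calh$ can be followed forever, away from the singular points. Then some small transverse disc carried along it returns inside itself, and the resulting hyperbolic holonomy is incompatible with a diffuse invariant measure. The difficulty comes from singularities in the Siegel domain. A disc passing near such a point may cover a separatrix, and its holonomy then ramifies like $z\mapsto z^\lambda$.

The only earlier proof we know is that of \cite{rebelo}, which has two stages. First, a closed trajectory through singular points is obtained by comparing the measures of sectors under generalized Dulac transforms. Rational and irrational exponents are treated separately, and resonant singularities must be linearized. Second, the return map is put in B\"ottcher form and the closure of the holonomy pseudogroup is shown to contain all rotations. This constrains the invariant measure enough to exclude recurrence.

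We keep the two stages, but replace each by an elementary argument that involves no measure. The closed trajectory comes from a sequence of nested discs, which are recentred on a separatrix whenever they come too close to it. The second stage rests on the following observation. Suppose the return map is $z\mapsto z^\lambda$ with $\lambda>1$, and the leaf through $0$ is recurrent. Then there is a holonomy map $g$ with $0<|g(0)|<1$. For large $n$, the map $z\mapsto g(z)^{\lambda^n}$ is {\it single-valued}\, on a small disc about $0$ and sends this disc strictly inside itself. So there is ordinary hyperbolic holonomy after all.

As in \cite{rebelo}, trajectories are the deformed ones, drawn on a blown-up surface inside the proper transform $\tk$ of the minimal set $\calk$. The definitions are recalled in Sections~2 and~5.

\medskip

\noindent {\bf Theorem A} (Main Theorem, \cite{rebelo}): {\sl Let $T$ be a closed positive current invariant by a singular holomorphic foliation $\fol$ on an algebraic surface $M$. Let $\calk$ be a minimal set of $\fol$ in the support of $T$, possibly containing singular points. If $\calk$ contains a trajectory of $\calh$ of infinite length, or merely trajectories of arbitrarily large length, then $\calk$ is an invariant algebraic curve.}

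\medskip

This covers both Theorem~A and Theorem~6.1 of \cite{rebelo}. We deduce it from a statement in which no current appears.

\medskip

\noindent {\bf Theorem B} (Complement to Main Theorem): {\sl Let $\calk$ be a minimal set which is not an algebraic curve. Assume that every singular point in $\tk$ is a Siegel point or an irrational focus, and that $\tk$ contains arbitrarily long trajectories of $\calh$. Then some leaf contained in $\tk$ has hyperbolic holonomy.}

\medskip

Both theorems are proved for all the rotated foliations $\calh^\theta$, $|\theta|<\pi/2$. The contraction found in \cite{rebelo} may be ramified; Theorem~B provides an unramified one when $\calk$ is not algebraic.

We use the definitions of \cite{rebelo} but none of its lemmas. Two further ideas are taken from that paper: the wandering discs of Section~4, and the use of the tree structure of the exceptional divisor in Lemma~\ref{escape}. The estimate on Dulac maps is classical; see \cite{mamo} and the account in \cite{teyssier}. The nested discs are in the spirit of Nadler's fixed point theorem for multivalued contractions \cite{nadler}.

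Section~2 fixes notation. Sections~3 and~4 deal with singular points, and Section~5 turns trajectories into chains of holonomy germs. The two arguments described above are in Section~6, and the theorems are deduced in Section~7.

\section{Preliminaries}

\subsection{Minimal sets and blow-ups}

The surface $M$ is smooth and projective, and $\fol$ is defined by a non-closed meromorphic $1$-form $\omega$. Leaves are taken in the complement of the singular set. A {\it minimal set}\, $\calk$ is the closure of a leaf, with the property that every leaf contained in $\calk$ is dense in $\calk$.

The trajectories of \cite{rebelo} are defined after a finite sequence of blow-ups $\pi:\tm\to M$. We keep the symbols $\fol$ and $\omega$ on $\tm$, and we need only two properties of this model.
\begin{itemize}
\item The singularities are reduced \cite{seiden}. Thus each is a saddle-node, or has non-zero eigenvalues whose ratio is non-real ({\it hyperbolic}), negative ({\it Siegel}), or positive and irrational ({\it irrational focus}).
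\item The union $(\omega)^\perp$ of the non-invariant components of the divisor of $\omega$ is smooth, transverse to $\fol$, and disjoint from $\Sing$.
\end{itemize}
Let $E$ be the union of the exceptional curves that are invariant by $\fol$. Its components are smooth and its dual graph has no cycle. The proper transform $\tk$ is the closure of the part of $\pi^{-1}(\calk)$ lying off the exceptional divisor. It is a compact invariant set.

{\it From now on, $\calk$ is assumed not to be an algebraic curve.} By minimality, no leaf of $\calk$ then lies in an algebraic curve. Hence an invariant algebraic curve through a regular point of $\tk$ has its branch at that point in $E$.

A {\it holonomy map}\, is a holomorphic map between open subsets of transversals, each germ of which is the holonomy of a leafwise path. It is locally injective, though not necessarily injective. A germ $h$ fixing $x$ is {\it hyperbolic}\, if $|h'(x)|\neq1$, and {\it parabolic}\, if $h'(x)=1$ and $h\ne{\rm id}$.

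\begin{lema}\label{recurrence}
Let $\Sigma$ be a transversal through a regular point $x\in\tk$. Then $x$ is not isolated in $\tk\cap\Sigma$. If $x\notin E$, the leaf of $x$ meets $\Sigma\setminus\{x\}$ arbitrarily close to $x$.
\end{lema}

\noindent {\it Proof}. Suppose $x\notin E$. After sliding $x$ along its leaf $L$, we may work in $M$. If $x$ is isolated in $L\cap\Sigma$, then $\calk=\overline L$ is a single plaque near $x$, hence near every point of $L$. Every leaf of $\calk$ is dense and so meets this plaque; thus $\calk\setminus\Sing=L$. Therefore $L$ is a closed analytic curve in the complement of a finite set. By the theorems of Remmert--Stein and Chow, its closure is algebraic, a contradiction.

If $x\in E$, then $x$ is a limit of points of $\tk\setminus E$. Their plaques cross $\Sigma$ at points other than $x$.\qed

\subsection{Closed currents and transverse measures}

Let $T$ be a closed positive current invariant by $\fol$. Off the exceptional divisor it agrees with the positive current $\pi^*T$. By the Skoda--El Mir theorem \cite[Ch.~III]{demailly}, its extension by zero is a closed positive invariant current on $\tm$. In each flow box, such a current is the integral of the plaques against a locally finite transverse measure $\mu$, and $\mu$ is invariant by holonomy \cite{sullivan}. If $\calk$ lies in the support of $T$, then $\mu$ gives positive mass to every open subset of a transversal that meets $\tk$.

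\subsection{The foliated form $\omega_1$}

The equation $d\omega=\omega\wedge\omega_1$ determines a meromorphic section $\omega_1$ of the cotangent bundle of $\fol$. For $|\theta|<\pi/2$, the oriented real foliation $\calh^\theta$ is directed by the leafwise vectors on which $\omega_1$ takes values in $e^{i\theta}\R_+$. We set $\calh=\calh^0$.

In a flow box disjoint from $(\omega)^\perp$ we have $\omega=y^\kappa G(x,y)\,dy$ with $G$ a unit. So $\omega_1=-(\partial_xG/G)\,dx$ is holomorphic there. If $f$ is the holonomy of a leafwise path $c$ that starts at $x$ and avoids $(\omega)^\perp$, it follows that
\begin{equation}\label{J}
J(c):=\left|\frac{f^*\omega}{\omega}\right|(x)=\exp\left(-\re\int_c\omega_1\right).
\end{equation}
Here $\omega$ is restricted to the transversals, and the quotient extends holomorphically across its zeros and poles. We also write $J(f,x)$ for this number.

For a vector field $X$ tangent to $\fol$, one has $L_X\omega=-\omega_1(X)\,\omega$. Near a point of $(\omega)^\perp=\{x=0\}$, where $\omega$ has order $\kappa\ne0$, this gives
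\begin{equation}\label{ends}
\omega_1(x\,\partial_x)=-\kappa+O(x).
\end{equation}
Near a Siegel point or an irrational focus $p$, there are coordinates in which $\fol$ is generated by
\begin{equation}\label{normal}
X=u\,\partial_u+\nu v\,(1+uv\,\varphi(u,v))\,\partial_v ,
\end{equation}
with $\nu$ real and $\varphi$ holomorphic; for a focus, $\varphi=0$ (see \cite{iy,mamo}). The axes are the only separatrices, so $\omega=u^{\kappa_1}v^{\kappa_2}G\,i_X(du\wedge dv)$ with $G$ a unit. Hence $\omega_1(X)$ is holomorphic at $p$, with the real value
\begin{equation}\label{rho}
\rho=-(\kappa_1+1)-\nu(\kappa_2+1).
\end{equation}
We call $p$ {\it neutral}\, if $\rho=0$.

\section{Holonomy across a singularity in the Siegel domain}

Let $p$ be a Siegel point and write $\nu=-\alpha<0$ in (\ref{normal}). By rescaling, we may assume that the coordinates are defined on a large bidisc, while the unit bidisc is as small in $\tm$ as we wish. Consider the transversals
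$$
\Sigma^-=\{v=1,\ |u|\le 1/2\},\qquad \Sigma^+=\{u=1,\ |v|\le1/2\},
$$
with centres $o^-$ and $o^+$. For $A>0$, let $S_A$ be the sector $|\im\tau|\le A\,\re\tau$.

\begin{lema}\label{dulac}
Fix $A>0$. As $\tau\to\infty$ in $S_A$, the orbit of $X$ through $(e^{-\tau},1)$ is defined on the rectangle
$$
-1\le\re t\le\re\tau+1,\qquad|\im t|\le A\,\re\tau ,
$$
and equals $(e^{t-\tau},e^{-\alpha t+o(1)})$ uniformly there.
\end{lema}

\noindent {\it Proof}. We have $u=e^{t-\tau}$ and $v=e^{-\alpha t+\psi(t)}$, where $\psi(0)=0$ and $\psi'=-\alpha uv\varphi$. As long as $|\psi|\le1$, the orbit stays in the chart and $|uv|=O(e^{-\min(1,\alpha)\re\tau})$. Integrating along segments from $0$ gives $\psi=O(\re\tau\cdot e^{-\min(1,\alpha)\re\tau})$.\qed

At time $\tau$ the orbit reaches $\Sigma^+$ at $v=e^{-F(\tau)}$, where $F$ is holomorphic and $F(\tau)=\alpha\tau+o(1)$ in every sector $S_A$. By Rouch\'e's theorem, $F$ has an inverse with the same property, with $1/\alpha$ in place of $\alpha$.

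Fix once and for all $A>\tan|\theta|$ and a large number $s_0$. The {\it Dulac germs}\, are the holonomy germs $e^{-\tau}\mapsto e^{-F(\tau)}$ with $\tau\in S_A$ and $\re\tau\ge s_0$, together with their inverses. A {\it crossing}\, of $p$ is either a leafwise path in the chart whose holonomy is a Dulac germ, or a {\it broken}\, path joining $o^-$ and $o^+$ through $p$ along the axes. Both directions are allowed.

We retain only the following property of Dulac germs.

\begin{defnc}\label{power}
{\rm Let $a,b$ be points of two transversals, with coordinates centred at these points. A set $\calg$ of holonomy germs based at points $x\ne a$ is a {\it power family}\, from $a$ to $b$ if there are $\beta,\lambda>0$ such that:
\begin{enumerate}
\item every $x\neq a$ close to $a$ is the base point of a germ in $\calg$;
\item for every $R>0$ and all $x$ close enough to $a$, each $f\in\calg$ based at $x$ continues as holonomy to the points $z=xe^\zeta$, $|\zeta|<R$, and $|f(z)|\sim\beta|z|^\lambda$ uniformly there as $x\to a$.
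\end{enumerate}}
\end{defnc}

The germs of a holonomy map $g$ at points near $a$ form a power family, with $\lambda=1$ and $\beta=|g'(a)|$. By Lemma~\ref{dulac}, applied to a wider sector, so do the Dulac germs in either direction, with $\lambda=\alpha^{\pm1}$ and $\beta=1$.

In any power family, the function $\log(f(xe^\zeta)/f(x))-\lambda\zeta$ vanishes at $\zeta=0$, and its real part tends to $0$ locally uniformly. So it tends to $0$ together with its derivative. This has two consequences. First, the composition of two power families is a power family. Second,
\begin{equation}\label{derivative}
|f'(z)|\sim\lambda\beta|z|^{\lambda-1}.
\end{equation}
If $\omega$ has orders $\kappa$ and $\kappa'$ at $a$ and $b$ on the transversals, then $J(f,x)$ is asymptotic to a positive constant times $|x|^{\lambda(\kappa'+1)-(\kappa+1)}$. Hence $J(f,x)$ has a limit in $[0,\infty]$ as $x\to a$.

We define $J$ of a broken crossing to be this limit for the corresponding Dulac germs. From $o^-$ to $o^+$, the exponent is the number $\rho$ of (\ref{rho}). Thus $J$ is bounded on all crossings of a neutral point. At a non-neutral point, $J=0$ for the broken crossing in the direction of $\calh^\theta$.

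\section{Singularities of $\fol$ and invariant measures}

In this section only, $\calk$ lies in the support of an invariant closed positive current.

\begin{lema}\label{wandering}
No holonomy germ $h$ fixing a regular point $x\in\tk$ is hyperbolic or parabolic.
\end{lema}

\noindent {\it Proof}. Suppose otherwise. By linearization or by the Leau--Fatou flower theorem \cite{milnor}, each $y\ne x$ near $x$ has a neighbourhood $V$ on which the iterates of $h$, or those of $h^{-1}$, converge uniformly to $x$. We may assume $x\notin\overline V$. Then infinitely many images of $V$ are pairwise disjoint, and all have the same measure. Hence $\mu(V)=0$ and $y\notin\tk$. This contradicts Lemma~\ref{recurrence}.\qed

\begin{prop}\label{singularities}
Every singular point $p\in\tk$ is a Siegel point or an irrational focus.
\end{prop}

\noindent {\it Proof}. If $p$ is hyperbolic, Poincar\'e's theorem gives a generator $X=u\,\partial_u+\nu v\,\partial_v$ with $\nu\notin\R$. Take a regular point of $\tk$ near $p$, say with $u\ne0$. Along one of the real flows of $\pm iX$, the modulus $|u|$ is constant and $v\to0$. So $\tk$ contains the separatrix $\{v=0\}$. Its holonomy has multiplier $e^{2\pi i\nu}$, which contradicts Lemma~\ref{wandering}.

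If $p$ is a saddle-node, Dulac's normal form \cite{ramis} gives a generator
$$
X=(u+v\,\varphi(u,v))\,\partial_u+v^{q+1}\partial_v,\qquad q\geq 1 .
$$
The holonomy $v\mapsto v+2\pi iv^{q+1}+\cdots$ of $\{v=0\}$ is parabolic, so it suffices to show that $\tk$ contains this separatrix. Fix a bidisc $|u|,|v|\le\eta$ on which $|v\,\partial_u\varphi|\le1/5$. Take a regular point of $\tk$ very close to $p$. We may assume that its second coordinate $v_0$ is non-zero. By Lemma~\ref{recurrence}, the transversal $\{v=v_0\}$ contains a second point of $\tk$ nearby.

Move both points by the real flow of $\sigma X$, where $\sigma=e^{\pm i\pi/4}$. Since $v^{-q}=v_0^{-q}-q\sigma t$, one choice of sign gives $|v|\le\sqrt2\,|v_0|$ for all $t\ge0$. While both orbits remain in the bidisc, their first coordinates satisfy $\frac{d}{dt}\log|u_1-u_2|\ge1/2$. So one of them reaches $|u|=\eta$. Letting $v_0\to0$, we obtain a point of $\tk$ with $v=0$ and $|u|=\eta$.\qed

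\section{The trajectories of $\calh$ as chains of holonomy germs}

From now on, the singular points in $\tk$ are Siegel points or irrational foci. Lengths are measured in a fixed Hermitian metric on $\tm$.

The {\it critical region}\, is a fixed small neighbourhood of the zeros of the section $\omega_1$; these zeros include the neutral singular points. In \cite[Section~5]{rebelo}, a trajectory entering this region may be continued in several ways. It may go around the zeros, travel along a curve on which $\omega_1$ vanishes, or pass through the Dulac transform of a neutral Siegel point. Neutral foci are avoided. The next definition lists the features of that construction which we need. Taking them as a definition can only enlarge the class of trajectories.

\begin{defnc}\label{trajectory}
{\rm A (deformed) {\it trajectory}\, of $\calh^\theta$ is an alternating concatenation of {\it ordinary arcs}\, and {\it detours}, subject to the following conditions with uniform bounds.
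\begin{enumerate}
\item An ordinary arc is an oriented arc of $\calh^\theta$ outside the critical region. It may pass through a non-neutral Siegel point, arriving along one separatrix and leaving along the other.
\item A detour has bounded length. It consists of a bounded number of crossings of neutral Siegel points and of leafwise paths in a fixed compact set disjoint from $\Sing\cup(\omega)^\perp$.
\item An ordinary arc $c$ between two detours has length bounded from below, and the detour $d$ following it satisfies $J(d)\le J(c)^{-1/2}$.
\end{enumerate}}
\end{defnc}

The detours of \cite{rebelo} have $J(d)=1$; the weaker inequality leaves room for small errors. A trajectory of infinite length in the sense of \cite{rebelo}, whether in the future or in the past, has arbitrarily long finite arcs. This is all we shall use.

We now discretize. The data are a compact set $Q$ disjoint from $\Sing\cup(\omega)^\perp$, a number $\ell>0$, and a finite disjoint union $\Sigma\subset Q$ of closed transverse discs. The set $\Sigma$ includes the discs $\Sigma^\pm$ of the Siegel points in $\tk$. Each disc of $\Sigma$ sits in a slightly larger open transversal with a fixed coordinate. Distances, derivatives and discs $B(x,r)$ refer to these coordinates.

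A {\it move}\, is a path between two points of $\Sigma\cap\tk$ which is either a crossing or a leafwise path in $Q$ of length at most $\ell$. A {\it chain}\, is a finite sequence of consecutive moves, and their endpoints are its {\it vertices}.

Each move has a power family: the germs of its holonomy map if it is unbroken, and the Dulac germs if it is broken. By composition, a chain $c$ from $a$ to $b$ has a power family $\calg(c)$ from $a$ to $b$. We let $J(c)$ be the limit of $J(f,x)$ over this family. It is the product of the values of $J$ on the moves whenever these are finite. Given constants $C,k>0$, we call a chain {\it contracting}\, if, for every $n$, each of its subchains with $n$ moves satisfies
\begin{equation}\label{contracting}
J\le Ce^{-kn}.
\end{equation}

\begin{lema}\label{chains}
If $\tk$ contains arbitrarily long trajectories, then $Q,\ell,\Sigma,C,k$ can be chosen so that there are contracting chains with arbitrarily many moves.
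\end{lema}

\noindent {\it Proof}. Let $\gamma\subset\tk$ be a long trajectory.

By (\ref{ends}) and (\ref{rho}), the points of $(\omega)^\perp$ and the non-neutral foci are sinks or sources of $\calh^\theta$. Indeed, near them $|x|$, respectively $|u|$ and $|v|$, vary monotonically and exponentially along $\calh^\theta$. So they have small neighbourhoods, disjoint from all detours, in which a trajectory is trapped in the future or in the past and has bounded length. After deleting initial and final arcs of bounded length, $\gamma$ avoids these neighbourhoods.

Let $p$ be a non-neutral Siegel point, say with $\rho>0$; if $\rho<0$, read the arcs backwards. Take the unit bidisc at $p$ small and disjoint from all detours. In it, $\calh^\theta$ is directed by $e^{i\theta}X/\omega_1(X)$. So the complex time $t$ of $X$ satisfies $|\arg dt|\le\theta'$, for some $\theta'$ with $\tan\theta'<A$. Hence $|u|$ increases, $|v|$ decreases, and each arc of $\gamma$ in the bidisc has bounded length. We may assume that $\gamma$ begins and ends outside these bidiscs.

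An arc entering through $|v|=1$ with $|u|$ small leaves through $|u|=1$. Prolong its ends by short leafwise paths near the unit circles of the axes, so that it runs from $\Sigma^-$ to $\Sigma^+$. If it is unbroken, its time stays in the rectangle of Lemma~\ref{dulac}. In either case it is a crossing. All other arcs stay at a definite distance from $p$.

Outside the critical region, $\omega_1$ is bounded from below on unit vectors. By (\ref{J}), every ordinary arc $c$ therefore satisfies $J(c)\le e^{-k_1{\rm length}(c)}$ for some $k_1>0$. On any part of a detour that does not cut a crossing, $J$ is bounded. Together with conditions 2 and 3 of Definition~\ref{trajectory}, this gives
$$
J(\gamma')\le C_2\,e^{-k_2\,{\rm length}(\gamma')}
$$
for every subarc $\gamma'$ of $\gamma$ whose ends are not inside crossings.

Apart from its crossings, $\gamma$ lies in a fixed compact set disjoint from $\Sing\cup(\omega)^\perp$. Cut $\gamma$ into crossings and paths of length at most $1$. We can do this so that the number of pieces in a subarc is comparable to its length, up to an additive constant. Choose $Q$ and $\Sigma$ so that every cut point can be joined to $\Sigma$ by a leafwise path in $Q$ of bounded length. At the ends of crossings, use the prolongations above.

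Inserting these paths, forth and back, turns $\gamma$ into a chain. In any subchain the inserted paths cancel except at the two ends, where they change $J$ by a bounded factor. This proves (\ref{contracting}).\qed

\begin{lema}\label{compactness}
Every sequence of contracting chains $c_i$ with $n$ moves has a subsequence whose vertices converge to those of a contracting chain $c$, say from $a$ to $b$. Moreover, for large $i$, either $c_i$ goes from $a$ to $b$, or $c_i$ is unbroken and its holonomy germ belongs to $\calg(c)$.
\end{lema}

\noindent {\it Proof}. Take $n=1$ first, and pass to subsequences as needed. Leafwise paths in $Q$ of length at most $\ell$ converge to another such path, by Ascoli's theorem. Their holonomies are eventually germs of the holonomy map of the limit path. The same conclusion holds for crossings whose initial points converge to a point other than $o^\pm$, because the parameters $\tau$ are then bounded. For crossings whose initial points converge to $o^\pm$, the limit is the broken crossing.

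In all cases $J(c_i)\to J(c)$. Furthermore, for large $i$, the move $c_i$ ends at $b$ if it starts at $a$. Otherwise its germ belongs to $\calg(c)$ and it ends at a point other than $b$. Applying this to the $n$ moves in turn proves the lemma.\qed

\begin{lema}\label{escape}
Suppose that no leaf in $\tk$ has hyperbolic holonomy. Then there are an integer $N$ and a compact set $Y\subset(\Sigma\cap\tk)\setminus E$ such that every contracting chain with $N$ moves has a vertex in $Y$.
\end{lema}

\noindent {\it Proof}. Otherwise, Lemma~\ref{compactness} gives arbitrarily long contracting chains with all their vertices in the finite set $\Sigma\cap E$. These contain arbitrarily long closed subchains, so some closed chain $c$ in $E$ has $J(c)<1$. We show, on the contrary, that $J(c)=1$ for every closed chain in $E$ whose moves have finite $J$.

If $c$ has no broken move, its holonomy $h$ fixes a point $x\in\tk$. Then $J(c)=|h'(x)|^{\kappa+1}=1$, where $\kappa$ is the order of $\omega$ at $x$.

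Otherwise, the broken moves of $c$ describe a closed walk in the dual graph of $E$. This graph has no cycle, so the walk backtracks. That is, $c$ contains a broken move, then a closed and possibly empty subchain without broken moves, then the reverse broken move. The values of $J$ on the two broken moves are finite and reciprocal, so this whole portion has $J=1$. Delete it and argue by induction.\qed

\section{Long trajectories vs. hyperbolic holonomy}

Put $\epsilon=1/32$. Given points $a,b$ of the transversals and $x\ne a$, we call a holonomy map $f$ {\it admissible at $x$}\, for the pair $(a,b)$ if it is defined on $B(x,|x-a|/2)$ and satisfies
\begin{equation}\label{admissible}
|f'|\le\epsilon,\qquad 0<|f(x)-b|\le\epsilon\,|x-a| .
\end{equation}
The pair $(a,b)$ is a {\it link}\, of radius $r>0$ if there is an admissible map at every $x$ with $0<|x-a|<r$. A pair $(x,x')$ {\it follows}\, the link if either $(x,x')=(a,b)$, or $x'=f(x)$ for some $f$ admissible at $x$.

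In the next two statements, we assume that $\tk$ contains arbitrarily long trajectories and no leaf with hyperbolic holonomy. The set $Y$ is that of Lemma~\ref{escape}.

\begin{lema}\label{links}
There are $\delta>0$ and arbitrarily long sequences $x_0,x_1,\ldots$ in $Y$ such that each pair $(x_j,x_{j+1})$ follows a link $(a_j,b_j)\in Y\times Y$ of radius at least $|x_j-a_j|+\delta$.
\end{lema}

\noindent {\it Proof}. Near the compact set $Y$, the restriction of $\omega$ to the transversals has neither zeros nor poles. So there $J(f,x)$ and $|f'(x)|$ agree up to a bounded factor. By (\ref{contracting}), there is $n_0$ with the following property. If $c$ is a contracting chain from $a\in Y$ to $b\in Y$ with at least $n_0$ moves, then the limit of $|f'(x)|$ over $\calg(c)$ is less than $\epsilon$.

By (\ref{derivative}), this means that $\lambda>1$, or that $\lambda=1$ and $\beta<\epsilon$. Definition~\ref{power} with $R=1$ now shows that every germ of $\calg(c)$ based close enough to $a$ extends to an admissible map. In particular, $(a,b)$ is a link.

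Call a contracting chain a {\it block}\, if its ends lie in $Y$ and it has between $n_0$ and $n_0+N$ moves. By Lemmas~\ref{chains} and~\ref{escape}, there are arbitrarily long sequences of consecutive blocks. It remains to find one $\delta$ that works for the ends of every block.

Suppose that the block $c_i$ fails for $\delta=1/i$. By Lemma~\ref{compactness}, a subsequence converges to a block $c$, and for large $i$ the ends of $c_i$ follow the link given by $c$. This link has a fixed positive radius, while the initial points of the $c_i$ tend to its first point. This is a contradiction.\qed

\begin{prop}\label{closing}
There are points $z_0,\ldots,z_m=z_0$, with $m\geq1$ and $z_0\in\tk\setminus E$, such that every pair $(z_j,z_{j+1})$ is a link.
\end{prop}

\noindent {\it Proof}. Fix $r<\delta/2$ so small that the closed $2r$-neighbourhood of $Y$ lies in the transversals and misses $E$. Since $Y$ is compact, Lemma~\ref{links} gives a sequence $x_0,\ldots,x_m$ with $m\ge1$ and $|x_m-x_0|\le r/2$. Extend its links $(a_j,b_j)$ periodically, with period $m$.

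We construct closed discs $D_j$ with centres $y_j\in\tk$ and radii $r_j=4^{-j}r$, starting from $y_0=x_0$, such that
\begin{equation}\label{nested}
x_j\in D_j\quad(0\le j\le m),\qquad D_{j+m}\subset D_j\quad(j\ge0).
\end{equation}
Call $D_j$ {\it free}\, if its distance to $a_j$ exceeds $4r_j$, and {\it captured}\, otherwise. A map admissible at some point of a free disc is defined on a neighbourhood of the whole disc. A captured disc lies within distance $6r_j$ of $a_j$.

If $D_j$ is captured, put $y_{j+1}=b_j$. If $D_j$ is free, put $y_{j+1}=f_j(y_j)$, where $f_j$ is chosen as follows.
\begin{itemize}
\item If $j<m$, it is a map admissible at $x_j$ that takes $x_j$ to $x_{j+1}$.
\item If $j\ge m$ and $D_{j-m}$ is free, it is $f_{j-m}$.
\item If $j\ge m$ and $D_{j-m}$ is captured, it is any map admissible at $y_j$. Such a map exists by (\ref{nested}), because $2r<\delta$.
\end{itemize}

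We check (\ref{nested}) by induction along the construction. Suppose $j<m$ and $x_j\in D_j$. If $D_j$ is free, then $|x_{j+1}-y_{j+1}|\le\epsilon r_j$. If it is captured, then $|x_{j+1}-y_{j+1}|\le6\epsilon r_j$ by (\ref{admissible}). As $6\epsilon r_j=\frac34r_{j+1}$, we get $x_{j+1}\in D_{j+1}$. In particular $D_m$ contains $x_m$, and its diameter is at most $r/2$, so $D_m\subset D_0$.

Now suppose $D_{j+m}\subset D_j$. If $D_j$ is free, so is $D_{j+m}$, and the same map is applied to both centres. If $D_j$ is captured, then $y_{j+1}=b_j$ and the pair $(y_{j+m},y_{j+m+1})$ follows the link $(a_j,b_j)$. In both cases $|y_{j+m+1}-y_{j+1}|\le\frac34r_{j+1}$. Since $r_{j+m+1}\le\frac14r_{j+1}$, we obtain $D_{j+m+1}\subset D_{j+1}$.

Let $z_j$ be the point common to the nested discs $D_{j+lm}$, $l\ge0$. It is a limit of their centres, so it lies in $\tk$. Also $z_m=z_0\in D_0$, so $z_0\notin E$. If all the discs $D_{j+lm}$ are captured, then $(z_j,z_{j+1})=(a_j,b_j)$. Otherwise they are all free from some $l$ on, and a single holonomy map $f$ is used for them. Then $z_{j+1}=f(z_j)$ and $|f'|\le\epsilon$ near $z_j$. In both cases $(z_j,z_{j+1})$ is a link.\qed

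\begin{prop}\label{hyperbolic}
If there is a cycle of links as in Proposition~\ref{closing}, then some leaf in $\tk$ has hyperbolic holonomy.
\end{prop}

\noindent {\it Proof}. Extend the sequence $z_j$ periodically. By Lemma~\ref{recurrence}, there is a holonomy germ $g$ at $z_0$ such that $w_0=g(z_0)$ differs from $z_0$ and $|w_0-z_0|$ is smaller than the radii of the $m$ links. Define $w_{j+1}=f_j(w_j)$, where $f_j$ is admissible at $w_j$ for $(z_j,z_{j+1})$. By (\ref{admissible}), the distances $d_j=|w_j-z_j|$ satisfy
$$
0<d_{j+1}\le\epsilon\,d_j .
$$

Fix $\Lambda>|g'(z_0)|$. Choose a multiple $n$ of $m$ so large that $8\Lambda\epsilon^n\le1$ and that $g$ is defined, with $|g'|\le\Lambda$, on $B=B(z_0,4d_n)$. For $0\le j\le n$ we have
$$
4\Lambda\epsilon^jd_n\le4\Lambda\epsilon^nd_j\le d_j/2 .
$$
By induction on $j$, the composition $f_{j-1}\circ\cdots\circ f_0\circ g$ is therefore defined on all of $B$. It maps $B$ into $B(w_j,4\Lambda\epsilon^jd_n)\subset B(w_j,d_j/2)$, which for $j<n$ lies in the domain of $f_j$.

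For $j=n$ we obtain a holonomy map $h:B\to B(z_0,3d_n/2)$ with $|h'|\le1/8$. It has a hyperbolic fixed point. This point is the limit of the iterates $h^i(z_0)$, so it lies in $\tk$.\qed

\section{Proofs of the main results}

\noindent {\it Proof of Theorem~B}. Suppose that no leaf in $\tk$ has hyperbolic holonomy. Then Proposition~\ref{closing} gives a cycle of links, and Proposition~\ref{hyperbolic} yields a contradiction.\qed

\noindent {\it Proof of Theorem~A}. Suppose that $\calk$ is not an algebraic curve. By Proposition~\ref{singularities}, every singular point in $\tk$ is a Siegel point or an irrational focus. Theorem~B then provides a leaf in $\tk$ with hyperbolic holonomy, which contradicts Lemma~\ref{wandering}.\qed

\end{document}
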